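\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathfrak{L}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Short proofs of the bounds on multijoints and generic joints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multijoint of $n$ finite collections $\LL_1,\ldots,\LL_n$ of lines in $\F^n$ is a point where $n$ lines with independent directions meet, one from each collection. There are $\lesssim_n(|\LL_1|\cdots|\LL_n|)^{\frac1{n-1}}$ multijoints. This was proved by Iliopoulou for $\F=\R$ and for $n=3$, and by Zhang in general. We give a simpler proof, valid for every field and dimension. It consists of a pigeonhole argument, a count of roots in one variable and a comparison of dimensions.

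The same idea, together with a single polynomial partition, gives Iliopoulou's bound on generic joints in $\R^n$, without induction and without the Szemer\'edi--Trotter theorem.

Finally, the multijoints proof extends to algebraic curves of any degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a field and $n\geq2$. We say that $n$ lines in $\F^n$ form a \emph{joint} at $x$ if they all contain $x$ and their directions are linearly independent. The problem of counting the joints of $L$ lines was raised in \cite{CEG}. There are $\lesssim_n L^{\frac n{n-1}}$ of them,\footnote{We write $A\lesssim_nB$ when $A\leq c_nB$ for a constant $c_n$ that depends on $n$ alone.} as was shown by Guth and Katz \cite{GK10} in $\R^3$, and by Quilodr\'an \cite{Qui} and Kaplan, Sharir and Shustin \cite{KSS} in $\R^n$, using Dvir's polynomial method \cite{Dvir}. See \cite{CI14} for other fields. Our main subject is the multilinear form of this problem.

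\begin{definition}
For finite collections $\LL_1,\ldots,\LL_n$ of lines in $\F^n$, let $J(\LL_1,\ldots,\LL_n)$ be the set of points at which some $l_1\in\LL_1,\ldots,l_n\in\LL_n$ form a joint. These points are called \emph{multijoints}.
\end{definition}

Carbery conjectured the following bound, apart from the value of the constant. It is a discrete counterpart of the endpoint multilinear Kakeya theorem \cite{Guth}.

\begin{theorem}\label{multi}
For every field $\F$ and every $n\geq2$, collections $\LL_1,\ldots,\LL_n$ of lines in $\F^n$, of finite sizes $L_1,\ldots,L_n$, satisfy
$$|J(\LL_1,\ldots,\LL_n)|\leq\big(n^n\,n!\;L_1\cdots L_n\big)^{\frac1{n-1}}.$$
\end{theorem}

Iliopoulou proved the conjecture first in $\R^3$ \cite{Ili3}, and then in $\F^3$ and in $\R^n$ \cite[Theorems 1.2 and 1.3]{Ili}. In $\F^3$ she used probabilistic degree reduction, and in $\R^n$ polynomial partitioning and induction on $n$. Zhang \cite{Zhang} settled all fields and dimensions, and his is the simplest earlier proof that we know. Yu and Zhao \cite{YZ} obtained the bound with $n!$ in place of $n^nn!$, by solving a variational problem for the orders of vanishing at the multijoints. Our aim is a simpler proof of Theorem \ref{multi}. We do not pursue the best constant, or the version with multiplicities in \cite{Zhang}.

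The other main result of \cite{Ili} concerns points that lie on many lines.

\begin{definition}
A joint $x$ of a finite collection $\LL$ of lines is \emph{generic} if any $n$ distinct lines of $\LL$ through $x$ have independent directions. For $k\geq n$, let $J^k(\LL)$ consist of the generic joints for which the number of lines of $\LL$ through the point belongs to $[k,2k)$.
\end{definition}

We give a short proof of this result as well.

\begin{theorem}[{Iliopoulou, \cite[Theorem 1.5]{Ili}}]\label{generic}
For $k\geq n\geq2$, every collection $\LL$ of $L$ lines in $\R^n$ satisfies
$$|J^k(\LL)|\lesssim_n\frac{L^{\frac n{n-1}}}{k^{\frac{n+1}{n-1}}}+\frac Lk.$$
\end{theorem}

In Section \ref{curves} we extend Theorem \ref{multi} to algebraic curves. For real curves of bounded degree this extension is due to Iliopoulou \cite{Ili}. Over arbitrary fields it is due to Tidor, Yu and Zhao \cite{TYZ}, who note that Zhang's proof is not easily adapted to curves. Ours adapts directly, with B\'ezout's theorem in place of the count of roots.

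\medskip
\noindent\textit{\textbf{Strategy.}} At each multijoint, use the $n$ lines as coordinate axes, and consider the Taylor coefficients of a polynomial $p$ whose exponents lie in the box $\{\alpha:\alpha_i<L_i\text{ for all }i\}$. There are $|J|L_1\cdots L_n$ such coefficients in total, where $J$ is the set of multijoints. It suffices to show that they determine $p$ when $\deg p<|J|/n$. This reduction is Zhang's \cite[Section 4]{Zhang}, and he credits Carbery for the use of Taylor coefficients.

The simplification lies in what follows the reduction. Zhang defines an intersection multiplicity of a hypersurface and a line that stays finite when the line lies in the hypersurface. He shows that it is independent of coordinates, proves a B\'ezout inequality for it, bounds it from below at every multijoint, and sums over the multijoints \cite[Sections 3 and 4]{Zhang}. We avoid this notion and its lemmas by choosing one good point. Given $p$, list the multijoints by the order to which $p$ vanishes at them, highest first, and mark the first few on each line. Some multijoint remains unmarked. Each of its $n$ lines then contains many points where $p$ vanishes to at least the same order, and counting roots forces its lowest monomials into the box.

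The count of roots, Lemma \ref{roots}, is a standard step in the method of multiplicities \cite{DKSS}. Versions of it appear in \cite[Section 2.3]{CI20} and in the proof of \cite[Lemma 2.1]{YZ}. The latter is the closest to our use: it is applied at a joint where a suitably shifted order of vanishing is least, with shifts supplied by the variational problem. Our contribution is the marking argument, which makes this count sufficient with no shifts and no limiting process.

For generic joints we take a single polynomial partition, with at most $k/2$ points in each cell. The points in the cells are counted directly, in the spirit of the partitioning proof of the Szemer\'edi--Trotter theorem \cite{KMS}. The points on the zero set are counted by the marking argument, which takes the place of \cite[Lemma 2.4]{Ili}. The proof in \cite{Ili} also uses partitioning, and the threshold of $k$ points per cell occurs there in a case distinction. Choosing the degree to reach this threshold at once removes the projections, the induction on $n$ and the appeal to the Szemer\'edi--Trotter theorem.

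\section{A first step and preliminaries}

We write $t^\alpha=t_1^{\alpha_1}\cdots t_n^{\alpha_n}$ and $|\alpha|=\alpha_1+\cdots+\alpha_n$. A monomial \emph{occurs} in a polynomial if its coefficient is non-zero. For a non-zero $p\in\F[t_1,\ldots,t_n]$ and $y\in\F^n$, the \emph{order} $\ord_yp$ is the least degree of a monomial occurring in $p(y+t)$. Neither order nor degree depends on the choice of affine coordinates, because an invertible linear substitution takes a non-zero homogeneous polynomial to another of the same degree.

Theorem \ref{multi} needs only the following observation.

\begin{lemma}\label{roots}
Suppose that $t^\alpha$ occurs in $p\in\F[t_1,\ldots,t_n]$, and that $p$ has order at least $|\alpha|$ at $m$ distinct points of the $t_i$-axis. Then $m\alpha_i\leq\deg p$.
\end{lemma}

\begin{proof}
Say $i=1$, and let $g\in\F[t_1]$ be the coefficient of $t_2^{\alpha_2}\cdots t_n^{\alpha_n}$ in $p$. Then $g\neq0$ and $\deg g\leq\deg p$. If $y=(c,0,\ldots,0)$ is one of the $m$ points, every monomial of $g(c+t_1)\,t_2^{\alpha_2}\cdots t_n^{\alpha_n}$ occurs in $p(y+t)$, and so has degree at least $|\alpha|$. Hence $(t_1-c)^{\alpha_1}$ divides $g$, for $m$ distinct values of $c$.
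\end{proof}

For Theorem \ref{generic} we also use polynomial partitioning. The \emph{cells} of a real polynomial $p$ are the connected components of $\{x\in\R^n:p(x)\neq0\}$. A line meets at most $\deg p+1$ cells, since $p$ either vanishes on the whole line or has at most $\deg p$ zeros on it.

\begin{theorem}[{Guth, Katz, \cite[Theorem 4.1]{GK15}}]\label{partition}
For every finite $S\subset\R^n$ and every real $d\geq1$, some non-zero real polynomial of degree at most $d$ has at most $C_n|S|/d^n$ points of $S$ in each of its cells. Here $C_n$ depends on $n$ alone.
\end{theorem}

\section{Finding appropriate points}

\subsection{Multijoints in $\F^n$}\label{mainproof}

\begin{proof}[Proof of Theorem \ref{multi}]
The set $J=J(\LL_1,\ldots,\LL_n)$ is finite. We may assume that it is non-empty, so that every $L_i\geq1$. For each $x\in J$, fix affine coordinates with origin $x$ whose $i$-th axis is a line of $\LL_i$, for $i=1,\ldots,n$. Write $p_x$ for a polynomial $p$ expressed in these coordinates.

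\medskip
\noindent\textbf{Claim.} \textit{If $p\neq0$ has degree $d<|J|/n$, then for some $x\in J$ a monomial $t^\alpha$ with $\alpha_1<L_1,\ldots,\alpha_n<L_n$ occurs in $p_x$.}
\medskip

List the points $x\in J$ so that $\ord_xp$ is non-increasing. For each $i$ and each line $l\in\LL_i$, mark the first $\lfloor d/L_i\rfloor$ points of $J\cap l$, or all of them if there are fewer. At most $nd<|J|$ points are marked, so some $x\in J$ is unmarked.

Let $t^\alpha$ be a monomial of least degree occurring in $p_x$, so that $|\alpha|=\ord_xp$. The $i$-th axis at $x$ contains $x$ and at least $\lfloor d/L_i\rfloor$ earlier points of the list. Thus $p$ has order at least $|\alpha|$ at more than $d/L_i$ points of this axis, and Lemma \ref{roots} gives $\alpha_i<L_i$. This holds for every $i$, which proves the Claim.

Now send $p$ to the coefficients of $t^\alpha$ in $p_x$, for all $x\in J$ and all $\alpha$ with $0\leq\alpha_i<L_i$ for every $i$. By the Claim, this linear map is injective on the polynomials of degree less than $r=\lceil|J|/n\rceil$. Comparing dimensions,
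$$|J|\,L_1\cdots L_n\;\geq\;\binom{r+n-1}{n}\;\geq\;\frac{r^n}{n!}\;\geq\;\frac{|J|^n}{n^n\,n!},$$
and the theorem follows on dividing by $|J|$.
\end{proof}

\subsection{Generic joints in $\R^n$}

\begin{proof}[Proof of Theorem \ref{generic}]
Let $J=J^k(\LL)$ and $d=1+(2C_n|J|/k)^{1/n}$. Theorem \ref{partition} gives a non-zero polynomial $p$ of degree at most $d$, with at most $k/2$ points of $J$ in each cell. List the points $x\in J$ so that $\ord_xp$ is non-increasing. Let each line $l\in\LL$ mark
\begin{itemize}
\item[(i)] the first $\lfloor d\rfloor$ points of $J\cap l$, or all of them if there are fewer;
\item[(ii)] every point of $J\cap l$ that lies in a cell containing no other point of $J\cap l$.
\end{itemize}
A line marks at most $d+(d+1)\leq3d$ points. We show that every $x\in J$ is marked by at least $k/n$ lines.

Suppose that $p(x)\neq0$. The cell of $x$ contains fewer than $k/2$ other points of $J$, and each of them lies on only one line through $x$. Hence at least $k/2\geq k/n$ lines mark $x$ by rule (ii).

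Suppose that $p(x)=0$, and that $n$ lines of $\LL$ through $x$ fail to mark it. As $x$ is generic, we can take these lines as coordinate axes with origin $x$. A monomial $t^\alpha$ of least degree in $p$ is then non-constant, so some $\alpha_i\geq1$. By rule (i), the $i$-th axis contains $x$ and at least $\lfloor d\rfloor$ earlier points. These are more than $d$ points at which $p$ has order at least $|\alpha|$, contradicting Lemma \ref{roots}. Hence at least $k-n+1\geq k/n$ lines mark $x$.

Counting the marks, we obtain
$$k|J|\leq3nLd=3nL+3nL\,(2C_n|J|/k)^{1/n}.$$
One of the last two terms is at least $k|J|/2$. Therefore either $|J|\leq6nL/k$ or $|J|^{n-1}\leq2C_n(6n)^nL^n/k^{n+1}$, as required.
\end{proof}

\section{Multijoints of more general curves}\label{curves}

In this section $\F$ is algebraically closed, and a \emph{curve} is an irreducible algebraic curve in $\F^n$. A non-zero vector $v$ is \emph{tangent} to a curve $\gamma$ at $x\in\gamma$ if it lies in the tangent cone. This means that, for every non-zero polynomial $q$ vanishing on $\gamma$, the lowest homogeneous part of $q(x+t)$ vanishes at $t=v$. At a smooth point this is the usual notion, but we also allow singular points.

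\begin{definition}
Let $\Gamma_1,\ldots,\Gamma_n$ be finite collections of curves. A point $x$ belongs to $J(\Gamma_1,\ldots,\Gamma_n)$ if $\F^n$ has a basis $v_1,\ldots,v_n$ in which each $v_i$ is tangent at $x$ to a curve of $\Gamma_i$.
\end{definition}

\begin{theorem}\label{multicurves}
Let $n\geq2$, and let $L_i$ be the sum of the degrees of the curves in $\Gamma_i$. Then
$$|J(\Gamma_1,\ldots,\Gamma_n)|\leq\big(n^n\,n!\;L_1\cdots L_n\big)^{\frac1{n-1}}.$$
\end{theorem}

This contains \cite[Theorem 4.3]{Ili}, on irreducible real curves of degree at most $b$. Indeed, replace each real curve by its Zariski closure in $\C^n$, so that $L_i\leq b|\Gamma_i|$. The tangent vectors in \cite{Ili} are the non-zero derivatives $f'(0)$ of parametrisations $f:[0,1)\to\gamma$ with $f(0)=x$. They are tangent in our sense: if $q$ vanishes on $\gamma$ and $q(x+t)$ has lowest homogeneous part $h$, of degree $\mu$, then $0=q(f(s))=s^\mu h(f'(0))+o(s^\mu)$ as $s\to0$.

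We use B\'ezout's theorem in the following form (see, for instance, \cite[Section 2.2]{CY}).

\begin{theorem}[B\'ezout]\label{bezout}
If a polynomial $q$ does not vanish identically on a curve $\gamma$, then $\sum_{y\in\gamma}\ord_yq\leq\deg\gamma\cdot\deg q$.
\end{theorem}

It gives a substitute for Lemma \ref{roots}.

\begin{lemma}\label{rootscurves}
Let $t^\alpha$ be a monomial of least degree occurring in $p$, and let $\gamma$ be a curve through the origin to which the coordinate vector $e_i$ is tangent there. If $p$ has order at least $|\alpha|$ at $m$ distinct points of $\gamma$, then $m\alpha_i\leq\deg\gamma\cdot\deg p$.
\end{lemma}

\begin{proof}
Say $i=1$, and put $\beta=(0,\alpha_2,\ldots,\alpha_n)$. Let $q(t)$ be the coefficient of $u^\beta$ in $p(t+u)$, so that $\deg q\leq\deg p$. Since $q(t_1,0,\ldots,0)$ is the coefficient of $t_2^{\alpha_2}\cdots t_n^{\alpha_n}$ in $p$, the monomial $t_1^{\alpha_1}$ occurs in $q$.

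If $\ord_yp\geq|\alpha|$, every monomial of $p(y+t+u)$ has degree at least $|\alpha|$ in $(t,u)$, and hence $\ord_yq\geq\alpha_1$. This applies to the $m$ given points and to the origin. In particular, the lowest homogeneous part of $q$ has degree $\alpha_1$ and is non-zero at $e_1$. As $e_1$ is tangent to $\gamma$, the polynomial $q$ does not vanish identically on $\gamma$. Theorem \ref{bezout} now gives the inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{multicurves}]
It suffices to bound any finite non-empty subset $J$ of $J(\Gamma_1,\ldots,\Gamma_n)$. For each $x\in J$, fix a basis $v_1,\ldots,v_n$ as in the definition, and put $p_x(t)=p(x+t_1v_1+\cdots+t_nv_n)$. We verify the Claim of Section \ref{mainproof}.

Given $p\neq0$ of degree $d<|J|/n$, list $J$ as before. For each $i$ and each $\gamma\in\Gamma_i$, mark the first $\lfloor d\deg\gamma/L_i\rfloor$ points of $J\cap\gamma$, or all of them if there are fewer. At most $nd$ points are marked, so some $x\in J$ is unmarked. Let $t^\alpha$ be a monomial of least degree in $p_x$, and let $\gamma\in\Gamma_i$ have tangent $v_i$ at $x$. Then $p$ has order at least $|\alpha|$ at more than $d\deg\gamma/L_i$ points of $\gamma$, so $\alpha_i<L_i$ by Lemma \ref{rootscurves}. This proves the Claim, and the same comparison of dimensions completes the proof.
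\end{proof}

\end{document}
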